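\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{On linear mountain waves: A short proof of the solution formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classifications: 86A10, 34B20, 35J05}
\maketitle

\begin{quote}
\footnotesize
{\bf Abstract.}
We give a short proof of the theorem of Constantin and Weber on the existence,
stability and upstream behavior of two-dimensional linear mountain waves. After a
truncated Poisson kernel is subtracted from the Green's kernel, the remainder can be
estimated by Parseval's identity and the Cauchy--Schwarz inequality. This replaces
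both the scattering theory at low energy and the asymptotic expansions at high
energy in the original proof. The argument also needs fewer hypotheses: the Scorer
parameter is never differentiated, and the upstream expansion requires only first
moments of the potential and of the boundary data.
\end{quote}

\section{Introduction}

A stably stratified wind crossing a long ridge sets up standing waves on the lee
side. For a low ridge, the suitably rescaled vertical velocity obeys Scorer's
equation \cite{Scorer}, a Helmholtz equation in a half-plane whose coefficient
depends on the altitude. The boundary data alone do not determine the solution. For
a constant coefficient, Lyra \cite{Lyra} selected one by asking that it be monotone,
rather than wavelike, far upstream. The meteorological background is surveyed in
\cite{Smith}; for recent work on exact nonlinear waves see \cite{Puntini}.

Constantin and Weber \cite{CW} treated variable coefficients by an eigenfunction
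expansion in the vertical variable, a technique also used for optical waveguides
\cite{CM,MS}. Their main result \cite[Thm.~5]{CW} states that the resulting formula
solves the problem, is stable, and satisfies Lyra's condition. The central point of
their proof, which is the only one we know of, is that the Green's kernel $K$ differs
from the Poisson kernel $K_0$ by a bounded function. They obtain this by comparing
the spectral integrals for $K$ and $K_0$. At high energy, this takes refined
expansions of the eigenfunctions and of the spectral density, followed by an estimate
of a logarithmically singular oscillatory integral. At low energy, it takes
scattering theory, which has to allow for a resonance at zero.

We simplify the argument in three ways. First, we compare $K$ and $K_0$ through the
differential equation. A truncation of $K_0$ solves Scorer's equation up to an error
in $L^1_xL^2_z$, and Parseval's identity controls the transform of this error, so no
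expansions are needed. Second, a one-dimensional Sobolev inequality handles high
energies, low energies and bound states together, so no scattering theory at zero is
needed. Third, the upstream expansion uses just one derivative of the spectral
density, which Gronwall's inequality provides. From spectral theory we quote only the
two textbook facts that enter the solution formula itself.

The formula, the plan of deducing solvability and stability from a bound on $K-K_0$,
and the representation of the upstream flow by a Laplace integral are all from
\cite{CW}. Our other tools are classical: the parametrix idea of Levi \cite{Levi},
Pr\"ufer variables as used in \cite{KLS}, and Watson's lemma \cite[Ch.~3]{Olver}.

Section~\ref{sec:formula} recalls the problem and the formula.
Section~\ref{sec:rigorous} contains the kernel estimate and the main result,
Theorem~\ref{thm:main}, with one elementary lemma proved in Appendix~\ref{appx}.
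Section~\ref{sec:example}, which is not part of the proof, shows that upstream
monotonicity does need a nondegeneracy condition on the data.

\section{The Scorer equation and its solution formula}\label{sec:formula}

\subsection{The boundary value problem}
Let $\R^2_+\coloneqq\R\times(0,\infty)$, with the wind coming from $x=-\infty$. Given
the Scorer parameter $F=F(z)$ and boundary data $f=f(x)$, both real-valued, the
problem is
\begin{subequations}\label{eq:BVP}
\begin{align}
\Delta w+Fw&=0&&\text{in }\R^2_+,\label{eq:PDE}\\
w&=f&&\text{on }\partial\R^2_+.\label{eq:BC}
\end{align}
\end{subequations}
Our standing assumption is that, for some constant $F_0>0$,
\begin{equation}\label{ass}\tag{A$'$}
q\coloneqq F_0-F\text{ is bounded and continuous,}\qquad
\int_0^\infty(1+z)|q(z)|\,\dd z<\infty.
\end{equation}
Assumption (A) of \cite{CW} amounts to \eqref{ass} together with $F'\in L^1$.

\subsection{The transform method}
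Let $L\coloneqq-\frac{\dd^2}{\dd z^2}+q$, a self-adjoint operator in $L^2(0,\infty)$
with domain $D\coloneqq H^2\cap H^1_0$. For $\lambda\in\R$ let $v(\cdot,\lambda)$
solve
\begin{equation}\label{eq:v}
v''=(q-\lambda)v,\qquad v(0)=0,\quad v'(0)=1,
\end{equation}
and write $\hat u(\lambda)\coloneqq\int_0^\infty u(z)v(z,\lambda)\,\dd z$. We use the
following facts; see \cite[Chs.~III and V]{Titchmarsh} and \cite[Ch.~9]{Teschl}.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} There is a locally finite measure $\eta$ on $[\inf q,\infty)$, the
spectral measure, such that $u\mapsto\hat u$ extends from compactly supported
functions to a unitary map $L^2(0,\infty)\to L^2(\eta)$ that turns $L$ into
multiplication by $\lambda$. Its inverse sends a compactly supported $\phi$ to
$\int\phi(\lambda)v(\cdot,\lambda)\,\dd\eta(\lambda)$.
\item\label{T2} Because $q\in L^1$, we have $\dd\eta=\sigma\,\dd\lambda$ on
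$(0,\infty)$, where
\[\sigma(\lambda)=\lim_{z\to\infty}
\frac{\sqrt\lambda}{\pi\,(v'(z,\lambda)^2+\lambda v(z,\lambda)^2)}.\]
\end{enumerate}

For $\lambda\ne F_0$ put $\mu\coloneqq|\lambda-F_0|^{1/2}$ and
\[G_\lambda(x)\coloneqq
\begin{cases}
e^{-\mu|x|}/(2\mu),&\lambda>F_0,\\
-1_{x>0}\sin(\mu x)/\mu,&\lambda<F_0.
\end{cases}\]
This function is continuous, and
\begin{equation}\label{eq:G}
(\partial_x^2+F_0-\lambda)G_\lambda=-\delta_0,\qquad
|G_\lambda|\le|\lambda-F_0|^{-1/2}.
\end{equation}
The solution formula of \cite{CW} reads
\begin{equation}\label{eq:w}
w(\cdot,z)\coloneqq K(\cdot,z)\ast f,\qquad
K(x,z)\coloneqq\int G_\lambda(x)v(z,\lambda)\,\dd\eta(\lambda)\quad(x\ne0).
\end{equation}
The ranges $\lambda>F_0$, $0<\lambda<F_0$ and $\lambda<0$ describe evanescent,
vertically propagating and trapped waves, respectively. We shall not have to estimate
them separately.

\section{Rigorous justification}\label{sec:rigorous}

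Hats always refer to the variable $z$ and convolutions to $x$. The letter $c$ stands
for positive constants that depend only on $F$. We set
\[a\coloneqq1+\|q\|_{L^\infty},\qquad\omega(z)\coloneqq\min\{1,z\},\qquad
K_0(x,z)\coloneqq\frac{z}{\pi(x^2+z^2)}.\]
Note that $\lambda+a\ge1$ on the support of $\eta$. The first lemma follows from the
inequalities of Sobolev and Gronwall; see Appendix~\ref{appx}.

\begin{lemma}\label{lem:spectral}
Assume \eqref{ass} and let $z\ge0$.
\begin{enumerate}[label=(\alph*)]
\item\label{lem:a} We have
\begin{equation}\label{eq:diag}
\int\frac{v(z,\lambda)^2}{\lambda+a}\,\dd\eta(\lambda)\le\omega(z).
\end{equation}
If $u\in D$, then $u(z)=\int\hat u(\lambda)v(z,\lambda)\,\dd\eta(\lambda)$, with
absolute convergence.
\item\label{lem:b} On $[F_0/2,\infty)$ the density $\sigma$ is $C^1$, and
\[|v(z,\lambda)|\le c\min\{z,\lambda^{-1/2}\},\qquad
0<\sigma(\lambda)\le c\sqrt\lambda.\]
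\end{enumerate}
\end{lemma}

The second lemma is the main step.

\begin{lemma}\label{lem:K}
Assume \eqref{ass}. The integral defining $K$ converges absolutely for $x\ne0$, the
difference $K-K_0$ extends continuously to $\overline{\R^2_+}$, and
\begin{equation}\label{eq:K-K0}
|K(x,z)-K_0(x,z)|\le c\sqrt{\omega(z)}.
\end{equation}
Moreover, $(\Delta+F)K=0$ in $\R^2_+$ in the sense of distributions.
\end{lemma}

\begin{proof}
First, we split off the singularity. Let $u\in C_c^\infty(\overline{\R^2_+})$ and
$\psi\coloneqq(\Delta+F)u$. Two integrations by parts in $z$ give
\begin{equation}\label{eq:parts}
\hat\psi=(\partial_x^2+F_0-\lambda)\hat u+u(\cdot,0).
\end{equation}
All terms have compact support in $x$, so convolution with $G_\lambda$ yields
\begin{equation}\label{eq:Green}
G_\lambda\ast u(\cdot,0)=\hat u+G_\lambda\ast\hat\psi.
\end{equation}
Fix a smooth function $\chi$, supported in the unit disc and equal to $1$ near the
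origin, and define on $\R^2_+$
\[P\coloneqq\chi K_0,\qquad
h\coloneqq(\Delta+F)P=2\nabla\chi\cdot\nabla K_0+(\Delta\chi+F\chi)K_0.\]
Both functions vanish outside the unit disc, and
\begin{equation}\label{eq:h}
|P|+|h|\le c\,(x^2+z^2)^{-1/2}.
\end{equation}
The same holds, uniformly in $\varepsilon>0$, with $K_0(x,z+\varepsilon)$ in place of
$K_0(x,z)$. Take $u=\chi(x,z)K_0(x,z+\varepsilon)$ in \eqref{eq:Green} and let
$\varepsilon\to0$ with $\lambda$ fixed. On the left, $u(\cdot,0)$ is an approximate
identity; on the right, dominated convergence applies. Hence
\[G_\lambda=\hat P+G_\lambda\ast\hat h\qquad\text{for }x\ne0.\]
For such $x$ we have $P(x,\cdot)\in D$. Therefore
Lemma~\ref{lem:spectral}\ref{lem:a} gives
\begin{equation}\label{eq:split}
K=P+R,\qquad R(x,z)\coloneqq
\int\bigl(G_\lambda\ast\hat h(\cdot,\lambda)\bigr)(x)\,v(z,\lambda)\,\dd\eta(\lambda),
\end{equation}
once the last integral is shown to converge absolutely.

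Second, we estimate this integral. Since $h$ is integrable with bounded support, the
function $H(\lambda)\coloneqq\int_\R|\hat h(x,\lambda)|\,\dd x$ is locally bounded.
By Minkowski's inequality, \ref{T1} and \eqref{eq:h},
\[\|H\|_{L^2(\eta)}\le\int_\R\|h(x,\cdot)\|_{L^2}\,\dd x
\le c\int_{-1}^1|x|^{-1/2}\,\dd x<\infty.\]
By \eqref{eq:G}, the integrand in \eqref{eq:split} is at most
$H|v|\,|\lambda-F_0|^{-1/2}$ in modulus. On $I\coloneqq[F_0/2,2F_0]$ we use
Lemma~\ref{lem:spectral}\ref{lem:b}. Outside $I$ we have
$\lambda+a\le c|\lambda-F_0|$, and we use the Cauchy--Schwarz inequality and
\eqref{eq:diag}. Together,
\[\int\frac{H|v|\,\dd\eta}{|\lambda-F_0|^{1/2}}
\le c\,\omega(z)\int_I\frac{\dd\lambda}{|\lambda-F_0|^{1/2}}
+c\,\|H\|_{L^2(\eta)}\sqrt{\omega(z)}\le c\sqrt{\omega(z)}.\]
As $|K_0-P|=|1-\chi|K_0\le c\,\omega(z)$, this proves \eqref{eq:K-K0}. The part
$\lambda\le N$ of the integral in \eqref{eq:split} is continuous in $(x,z)$ by
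dominated convergence, and for $N>2F_0$ the rest is at most
$c\|1_{\lambda>N}H\|_{L^2(\eta)}$, which tends to zero. Thus $R$ and $K-K_0$ are
continuous.

Third, we check the equation. Let $u\in C_c^\infty(\R^2_+)$ and
$\psi\coloneqq(\Delta+F)u$. Using in turn Fubini's theorem, \eqref{eq:parts} with
\eqref{eq:G}, Parseval's identity, and the definition of $h$, we find
\[\int_{\R^2_+}R\psi
=\iint(G_\lambda\ast\hat h)\,\hat\psi\,\dd x\,\dd\eta
=-\iint\hat h\,\hat u\,\dd x\,\dd\eta
=-\int_{\R^2_+}hu=-\int_{\R^2_+}P\psi.\]
That is, $\int_{\R^2_+}K\psi=0$.
\end{proof}

We come to the main result. We write $M_n\coloneqq\int_\R t^nf(t)\,\dd t$ and say
that $M_n$ exists if this integral converges absolutely.

\begin{theorem}\label{thm:main}
Assume \eqref{ass}, let $f\in C(\R)\cap L^1(\R)$, and define $w$ by \eqref{eq:w}.
\begin{enumerate}[label=(\alph*)]
\item\label{thm:a} (Solvability.) The function $w$ belongs to
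$H^2_{\mathrm{loc}}(\R^2_+)$ and is a strong solution of \eqref{eq:PDE}. For every
$x\in\R$, $w(x,z)\to f(x)$ as $z\to0$.
\item\label{thm:b} (Stability.) We have
\[\|w\|_{L^\infty(\R^2_+)}\le c\|f\|_{L^1(\R)}+\|f\|_{L^\infty(\R)}.\]
\item\label{thm:c} (Upstream behavior.) Suppose that $f$ vanishes near $-\infty$, and
fix $z>0$. If $M_1$ exists, then
\begin{equation}\label{eq:asymp}
w_x(x,z)=v(z,F_0)\,\sigma(F_0)\left(\frac{M_0}{x^2}+\frac{2M_1}{x^3}\right)
+o(|x|^{-3})
\end{equation}
as $x\to-\infty$. If some $M_n$, $n\ge0$, exists and is nonzero, then $w(\cdot,z)$ is
strictly monotone near $-\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item In \cite{CW}, \eqref{eq:asymp} is obtained when $f$ has three moments and $q$
has four. Here one moment of each is enough.
\item The monotonicity statement in \cite[Thm.~5]{CW} is qualified in
\cite[Rem.~6]{CW}. It is established there for $(M_0,M_1)\ne(0,0)$ and $z$ outside a
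countable set, and an extension to higher moments under further regularity is
indicated. Part~\ref{thm:c} covers these cases at every altitude. Some condition on
$f$ is necessary; see Section~\ref{sec:example}.
\item By the Weierstrass approximation theorem, a compactly supported
$f\not\equiv0$ always has a nonzero moment.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:K}, $K$ is bounded and continuous on $\{z\ge z_0\}$ for each
$z_0>0$. Hence $w$ is continuous in $\R^2_+$, and by Fubini's theorem it inherits the
distributional equation \eqref{eq:PDE} from $K$. Then
$\Delta w=-Fw\in L^2_{\mathrm{loc}}$, so $w\in H^2_{\mathrm{loc}}$ by interior
regularity for the Laplacian. Next, \eqref{eq:K-K0} gives
\[|w(\cdot,z)-K_0(\cdot,z)\ast f|\le c\sqrt{\omega(z)}\,\|f\|_{L^1}.\]
The Poisson integral $K_0(\cdot,z)\ast f$ tends to $f$ pointwise as $z\to0$ and is
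bounded by $\|f\|_{L^\infty}$. This proves \ref{thm:a} and \ref{thm:b}.

For \ref{thm:c}, choose $b>0$ with $f=0$ on $(-\infty,-b]$, and put, for $\mu\ge0$,
\[g(\mu)\coloneqq v(z,F_0+\mu^2)\,\sigma(F_0+\mu^2),\qquad
\Phi(\mu)\coloneqq\int_\R e^{-\mu t}f(t)\,\dd t.\]
By Lemma~\ref{lem:spectral}\ref{lem:b} and the smoothness of $v$ in $\lambda$, the
function $g$ is bounded and $g(\mu)=g(0)+\mathcal O(\mu^2)$. Also,
$|\Phi(\mu)|\le e^{b\mu}\|f\|_{L^1}$. If $M_n$ exists, then
$\Phi\in C^n([0,\infty))$ and $\Phi^{(j)}(0)=(-1)^jM_j$ for $j\le n$.

For $x<0$ only $\lambda=F_0+\mu^2$ contributes to $K$, and
$K(x,z)=\int_0^\infty e^{\mu x}g(\mu)\,\dd\mu$. Consequently, for $x<-b$,
\begin{equation}\label{eq:Laplace}
w_x(x,z)=\int_0^\infty e^{\mu x}p(\mu)\,\dd\mu,\qquad
p(\mu)\coloneqq\mu\,g(\mu)\,\Phi(\mu).
\end{equation}
An expansion of $p$ at $\mu=0$ may be integrated term by term (Watson's lemma).
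Indeed, $\mu^j$ contributes $j!\,|x|^{-j-1}$. A remainder $o(\mu^j)$ is bounded on
$(0,\infty)$ by $\varepsilon\mu^j+C_\varepsilon\mu^{j+1}e^{b\mu}$ for every
$\varepsilon>0$, and so contributes $o(|x|^{-j-1})$. If $M_1$ exists, then
\[p(\mu)=g(0)\,(M_0\mu-M_1\mu^2)+o(\mu^2),\]
and \eqref{eq:asymp} follows.

Finally, if $M_n$ is the first nonzero moment, then
$\Phi(\mu)\sim(-\mu)^nM_n/n!$ as $\mu\to0$. By \eqref{eq:v} we have
$(v'v_\lambda-vv_\lambda')'=v^2$, whence
$v'v_\lambda-vv_\lambda'=\int_0^zv^2>0$. So $v$ and $v_\lambda$ do not both vanish at
$(z,F_0)$. Since $\sigma(F_0)>0$, it follows that $p(\mu)\sim C\mu^j$ with $C\ne0$ and
$j\in\{n+1,n+3\}$. Thus $w_x(x,z)\sim Cj!\,|x|^{-j-1}$ has a fixed sign near
$-\infty$.
\end{proof}

\section{An example}\label{sec:example}

Monotonicity can fail for data that vanish near $-\infty$ and have three moments. Let
$s\coloneqq\frac12+i$, and take a smooth $\phi$ with $\phi(t)=0$ for $t\le0$ and
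$\phi(t)=t^{s-1}$ for $t\ge1$. Then $f\coloneqq\Real\phi^{(4)}$ is
$\mathcal O(t^{-9/2})$, so $M_3$ exists, and
\[\Phi(\mu)=\mu^4\Real\int_0^\infty e^{-\mu t}\phi(t)\,\dd t
=\Real\bigl(\Gamma(s)\mu^{4-s}\bigr)+\mathcal O(\mu^4).\]
Now \eqref{eq:Laplace} gives
\[w_x(x,z)=g(0)\,|x|^{-11/2}\Real\bigl(\Gamma(s)\Gamma(6-s)e^{i\log|x|}\bigr)
+\mathcal O(|x|^{-6}).\]
At every altitude with $v(z,F_0)\ne0$, this changes sign infinitely often as
$x\to-\infty$.

\appendix
\section{Proof of Lemma~\ref{lem:spectral}}\label{appx}

\begin{proof}
\ref{lem:a} For $u\in D$ we have $|u(z)|^2\le z\|u'\|_{L^2}^2$ and
$|u(z)|^2\le2\|u\|_{L^2}\|u'\|_{L^2}$. Since $q+a\ge1$, also
$\|u\|_{L^2}^2+\|u'\|_{L^2}^2\le\langle(L+a)u,u\rangle$. Hence, by \ref{T1},
\begin{equation}\label{eq:Sobolev}
|u(z)|^2\le\omega(z)\int(\lambda+a)|\hat u|^2\,\dd\eta<\infty.
\end{equation}
Fix $z$ and choose $u\in D$ with $\hat u=1_{\lambda\le N}\,v(z,\lambda)/(\lambda+a)$.
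Then $u(z)$ and the integral in \eqref{eq:Sobolev} both equal
\[S_N\coloneqq\int_{\lambda\le N}\frac{v(z,\lambda)^2}{\lambda+a}\,\dd\eta(\lambda).\]
Thus $S_N^2\le\omega(z)S_N$, and $N\to\infty$ gives \eqref{eq:diag}.

For arbitrary $u\in D$, apply \eqref{eq:Sobolev} to the function with transform
$1_{\lambda>N}\hat u$. This shows that $\int_{\lambda\le N}\hat uv\,\dd\eta\to u(z)$.
The convergence is absolute by \eqref{eq:diag} and the Cauchy--Schwarz inequality.

\ref{lem:b} Let $k\coloneqq\sqrt\lambda\ge\sqrt{F_0/2}$ and write
$v'=\rho\cos\theta$, $kv=\rho\sin\theta$, with $\rho(0)=1$ and $\theta(0)=0$. Then
\eqref{eq:v} becomes
\[\theta'=k-\frac qk\sin^2\theta,\qquad(\log\rho^2)'=\frac qk\sin2\theta.\]
As $q\in L^1$, we get $\rho\le c$. Hence $|v|\le c/k$, and $|v'|\le c$ gives
$|v|\le cz$. By \ref{T2},
\[\sigma(k^2)=\frac k\pi\exp\left(-\frac1k\int_0^\infty q\sin2\theta\,\dd z\right),\]
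so $0<\sigma(k^2)\le ck$. Differentiating the equation for $\theta$ with respect to
$k$ gives $|\theta_k'|\le c+c|q||\theta_k|$, and therefore $|\theta_k|\le cz$ by
Gronwall's inequality. Since $zq\in L^1$, dominated convergence shows that the last
integral is $C^1$ in $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} G.~Ciraolo and R.~Magnanini, \emph{Analytical results for 2-D
non-rectilinear waveguides based on the Green's function}, arXiv:0704.3847 (2007).

\bibitem{CW} A.~Constantin and J.~Weber, \emph{On the propagation of mountain waves:
Linear theory}, arXiv:2509.26125 (2025).

\bibitem{KLS} A.~Kiselev, Y.~Last, and B.~Simon, \emph{Modified Pr\"ufer and EFGP
transforms and the spectral analysis of one-dimensional Schr\"odinger operators},
Comm. Math. Phys. \textbf{194} (1998), 1--45.

\bibitem{Levi} E.~E. Levi, \emph{Sulle equazioni lineari totalmente ellittiche alle
derivate parziali}, Rend. Circ. Mat. Palermo \textbf{24} (1907), 275--317.

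\bibitem{Lyra} G.~Lyra, \emph{Theorie der station\"aren Leewellenstr\"omung in freier
Atmosph\"are}, Z. Angew. Math. Mech. \textbf{23} (1943), 1--28.

\bibitem{MS} R.~Magnanini and F.~Santosa, \emph{Wave propagation in a 2-D optical
waveguide}, SIAM J. Appl. Math. \textbf{61} (2001), 1237--1252.

\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and special functions}, Academic
Press, New York, 1974.

\bibitem{Puntini} C.~Puntini, \emph{On the instability of some upward propagating,
exact, nonlinear mountain waves}, arXiv:2604.03620 (2026).

\bibitem{Scorer} R.~S. Scorer, \emph{Theory of waves in the lee of mountains}, Quart.
J. Roy. Meteorol. Soc. \textbf{75} (1949), 41--56.

\bibitem{Smith} R.~B. Smith, \emph{The influence of mountains on the atmosphere},
Adv. Geophys. \textbf{21} (1979), 87--230.

\bibitem{Teschl} G.~Teschl, \emph{Mathematical methods in quantum mechanics}, 2nd
ed., Amer. Math. Soc., Providence, RI, 2014.

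\bibitem{Titchmarsh} E.~C. Titchmarsh, \emph{Eigenfunction expansions associated with
second-order differential equations}, Clarendon Press, Oxford, 1946.

\end{thebibliography}

\end{document}
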